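\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chawla, Forghani, Frisch and Tiozzo that the hyperbolic boundary of a non-elementary hyperbolic group is the Poisson boundary of every generating measure of finite entropy. The main point is that the distance from the origin at time $n$ has entropy $o(n)$, because no single increment has much influence on it.

The same argument proves their more general theorem on groups acting on hyperbolic spaces with a WPD element.
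\end{abstract}

\title[The Poisson boundary of hyperbolic groups]{The Poisson boundary of hyperbolic groups, one increment at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Consider a countable group $G$, a probability measure $\mu$ on it, and the random walk
$$w_n = g_1 g_2 \cdots g_n$$
whose increments $g_i$ are drawn independently from $\mu$. The \emph{Poisson boundary} of $(G,\mu)$ describes everything that can be observed about this walk at infinity, or equivalently all bounded $\mu$-harmonic functions. When the walk converges to a point of a geometric boundary, the identification problem asks whether that point already carries all of this information.

For hyperbolic groups, Kaimanovich \cite{Ka} gave a positive answer for measures with finite entropy and finite logarithmic moment. Under the same assumptions, Maher and Tiozzo treated acylindrical actions \cite{MT} and actions with a WPD element \cite{MT-WPD}. Forghani and Tiozzo \cite{FT} showed that finite entropy alone suffices on free semigroups. Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} then removed the moment condition for hyperbolic groups. The purpose of this paper is to give a simpler proof of their result. We call $\mu$ \emph{generating} if its support generates $G$ as a semigroup.

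\begin{thm}[{\cite[Theorem 1.1]{CFFT}}] \label{T:main}
Suppose that $G$ is a non-elementary hyperbolic group, and that $\mu$ is generating and has finite entropy. Then the hyperbolic boundary $\partial G$, with the hitting measure $\nu$, is the Poisson boundary of $(G,\mu)$.
\end{thm}

By work of Chawla and Frisch \cite{CF}, the entropy assumption cannot be dropped, even for free groups.

The proof in \cite{CFFT} replaces $\mu$ by a stopped measure built from a Schottky set, and relies on Gou\"ezel's exponential estimates for pivotal times \cite{Go}. The simplest approach that we know of is in the later paper \cite{CFFT-Lie} of the same authors, on discrete subgroups of Lie groups. There, pivots are replaced by a recurrence argument, and the authors point out that this would also simplify the rank one case. Both proofs cut time into blocks, sort the blocks into good and bad ones, and record enough data along the path to rebuild $w_n$ from the boundary.

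Our proof has no distinguished times, no blocks and no reconstruction along the path. These are replaced by a general lemma that involves neither groups nor geometry (Lemma \ref{L:influence}): \emph{an integer-valued function of $n$ i.i.d.\ variables of finite entropy has entropy $o(n)$, if the effect of each single variable on it is uniformly bounded in probability.} To apply it to the distance from the origin, we only need to know that the walk converges to the boundary and that $\nu$ has no atoms.

This part of the argument does not use properness. We therefore also recover the second theorem of \cite{CFFT}, and with it all the examples listed in \cite[Corollary 1.3]{CFFT}. The notion of a WPD element is recalled in Definition \ref{D:WPD}.

\begin{thm}[{\cite[Theorem 1.2]{CFFT}}] \label{T:WPD}
Suppose that a countable group $G$ acts by isometries on a geodesic hyperbolic space $X$, and that the action is non-elementary and has a WPD element. If $\mu$ is generating and has finite entropy, then $\partial X$, with the hitting measure $\nu$, is the Poisson boundary of $(G,\mu)$.
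\end{thm}

Besides textbook properties of entropy and of Gromov products, we quote two results: Kaimanovich's entropy criterion (Theorem \ref{T:criterion}), and convergence to the boundary with a non-atomic hitting measure (Theorem \ref{T:convergence}). Both were already ingredients of the proofs under moment conditions. Everything else is proved below.

\subsection{Sketch of the argument}

Write $|w_n|$ for the distance from the origin and $\xi$ for the limit of the walk. With probability at least $1/2$, the point $w_n$ is close to the ray towards $\xi$. In that case $\xi$ and $|w_n|$ leave only boundedly many possibilities for $w_n$. By the entropy criterion, it is then enough to show that $H(|w_n|)=o(n)$. This is the strategy of \cite{FT} for free semigroups, where $|w_n|$ is a sum of independent variables. In a group it is no longer such a sum, and we argue as follows.

\begin{enumerate}
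\item Since $\nu$ has no atoms, a long cancellation at a given time $k$ is unlikely. So, up to an error which is bounded in probability, $|w_n|$ equals
$$|g_1\cdots g_{k-1}|+|g_{k+1}\cdots g_n|,$$
which does not involve $g_k$.

\item Round $|w_n|$ to a randomly shifted grid of mesh $n$. This loses at most $\log n$ of entropy. By (1), the rounded value can be predicted with probability $1-o(1)$ without looking at $g_k$. Since $g_k$ has finite entropy, it contributes only $o(1)$ to the entropy of the rounded value, and summing over $k$ gives $o(n)$.
\end{enumerate}

Studying $|w_n|$ by changing one increment has a precedent in the work of Mathieu and Sisto \cite{MS}, who bound its variance by the Efron--Stein inequality under moment assumptions.

\subsection{Structure of the paper}
Section \ref{S:entropy} recalls the entropy criterion and proves the general lemma. Section \ref{S:hyperbolic} collects what we need about Gromov products. Theorem \ref{T:main} is proved in Section \ref{S:argument}, and Theorem \ref{T:WPD} in Section \ref{S:WPD}.

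\section{Boundaries and Entropy} \label{S:entropy}

\subsection{Boundaries}
Throughout, $G$ is countable, $\mu$ is generating with $H(\mu)<\infty$, and $w_0$ is the identity. The Poisson boundary is the space of ergodic components of the time shift on sample paths, and a \emph{$\mu$-boundary} $(B,\lambda)$ is a $G$-equivariant quotient of it. Almost every sample path thus determines a point $\xi \in B$, whose law is $\lambda$. Every shift-invariant, equivariant measurable map from the path space to a $G$-space gives a $\mu$-boundary \cite[\S 1.5]{Ka}. This applies in particular to the limit of the walk in a hyperbolic boundary.

\subsection{The entropy criterion}
Put $\varphi(t):=-t\log t$, with $\varphi(0)=0$. The entropy of a discrete random variable is $H(Y):=\sum_y \varphi(\P(Y=y))$, and $H(Y\mid Z)$ denotes conditional entropy. We use freely the chain rule, the fact that conditioning does not increase entropy, and the bound $\log N$ for a variable with at most $N$ values.

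Given a $\mu$-boundary $(B,\lambda)$, let $p_n^\eta(g):=\P(w_n=g\mid \xi=\eta)$, which is defined for $\lambda$-almost every $\eta\in B$.

\begin{thm}[{\cite[Theorems 4.5 and 4.6]{Ka}}] \label{T:criterion}
There is a constant $h\geq 0$ such that $-\frac1n\log p_n^\xi(w_n)\to h$ almost surely. The $\mu$-boundary $(B,\lambda)$ is the Poisson boundary if and only if $h=0$.
\end{thm}

We will apply it through the following variant of the corollary in \cite[\S 4.6]{Ka}.

\begin{coro} \label{C:criterion}
Let $r:G\to\mathbb Z$ be a function, let $M<\infty$, and let $\Sigma(\eta)\subseteq G$ be sets depending measurably on $\eta\in B$. Assume that:
\begin{enumerate}
\item[(a)] $H(r(w_n))=o(n)$;
\item[(b)] the function $r$ is at most $M$-to-one on each $\Sigma(\eta)$;
\item[(c)] $\liminf_n \P(w_n\in\Sigma(\xi))>0$.
\end{enumerate}
Then $(B,\lambda)$ is the Poisson boundary.
\end{coro}

\begin{proof}
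Suppose that $h>0$, and let $q_n$ be the law of $r(w_n)$. By (a), the non-negative variable $-\frac1n\log q_n(r(w_n))$ tends to $0$ in mean. Hence the probability of the event
$$E_n:=\big\{p_n^\xi(w_n)\leq e^{-hn/2}\,q_n(r(w_n))\big\}$$
tends to $1$. On the other hand, conditioning on $\xi$ and using (b),
$$\P\big(E_n\cap\{w_n\in\Sigma(\xi)\}\big)\leq \int_B \sum_{g\in\Sigma(\eta)} e^{-hn/2}\,q_n(r(g))\ d\lambda(\eta)\leq Me^{-hn/2}.$$
So $\P(w_n\in\Sigma(\xi))\to0$, contradicting (c).
\end{proof}

\subsection{A general lemma on functions of independent variables}
Recall that a family of real random variables $(\Delta_i)$ is \emph{tight} if $\sup_i\P(|\Delta_i|>R)\to0$ as $R\to\infty$. The next lemma is the heart of the proof.

\begin{lem} \label{L:influence}
Let $g_1,g_2,\dots$ be i.i.d.\ discrete random variables whose law $\mu$ has finite entropy. For each $n$, let $F_n$ be an integer-valued function of $g_1,\dots,g_n$. For $1\leq k\leq n$, let $F_{n,k}$ be an integer-valued function of the same variables with $g_k$ omitted. If the family $(F_n-F_{n,k})_{1\leq k\leq n<\infty}$ is tight, then $H(F_n)=o(n)$.
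\end{lem}

\begin{proof}
\emph{Step 1: rounding.} Let $U$ be uniform on $\{0,\dots,n-1\}$ and independent of the $g_i$, and set
$$Z:=\Big\lfloor \frac{F_n+U}{n}\Big\rfloor, \qquad Z_k:=\Big\lfloor \frac{F_{n,k}+U}{n}\Big\rfloor .$$
Given $Z$ and $U$, there are at most $n$ possible values of $F_n$, so
\begin{equation} \label{E:round}
H(F_n)=H(F_n\mid U)\leq H(Z\mid U)+\log n.
\end{equation}
Once the $g_i$ are fixed, at most $|F_n-F_{n,k}|$ values of $U$ give $Z\neq Z_k$. Hence $\P(Z\neq Z_k)\leq R/n+\P(|F_n-F_{n,k}|>R)$ for every $R>0$, and tightness yields
$$\theta_n:=\max_{1\leq k\leq n}\P(Z\neq Z_k)\longrightarrow 0 .$$

\emph{Step 2: splitting over the variables.} Let $V_k$ be the tuple consisting of $U$ and all $g_j$ with $j\leq n$, $j\neq k$. Note that $Z$ is a function of $(g_k,V_k)$. By independence and the chain rule,
\begin{equation} \label{E:split}
\begin{aligned}
H(Z\mid U) &= H(g_1,\dots,g_n\mid U)-H(g_1,\dots,g_n\mid Z,U)\\
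&= \sum_{k=1}^n \big[H(g_k\mid V_k)-H(g_k\mid Z,U,g_1,\dots,g_{k-1})\big]\\
&\leq \sum_{k=1}^n \big[H(g_k\mid V_k)-H(g_k\mid Z,V_k)\big] \ = \ \sum_{k=1}^n H(Z\mid V_k).
\end{aligned}
\end{equation}
All the terms are finite because $H(\mu)<\infty$.

\emph{Step 3: the contribution of one variable.} Let $Y_k:=g_k$ if $Z\neq Z_k$, and let $Y_k$ be an extra symbol $*$ otherwise. As $Z_k$ is a function of $V_k$, the pair $(V_k,Y_k)$ determines $Z$. Moreover,
$$\P(Y_k=*)\geq1-\theta_n, \qquad \P(Y_k=g)\leq\min\{\mu(g),\theta_n\}\quad\text{for all } g.$$
The function $\varphi$ satisfies $\varphi(t)\leq1-t$ and is increasing on $[0,1/3]$. So, as soon as $\theta_n\leq1/3$,
\begin{equation} \label{E:rare}
H(Z\mid V_k)\leq H(Y_k)\leq \theta_n+\sum_g\varphi\big(\min\{\mu(g),\theta_n\}\big).
\end{equation}
The right-hand side does not depend on $k$. It tends to $0$ by dominated convergence, since $H(\mu)<\infty$ implies $\sum_g\varphi(\min\{\mu(g),1/3\})<\infty$. Together, \eqref{E:round}, \eqref{E:split} and \eqref{E:rare} give $H(F_n)=o(n)$.
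\end{proof}

The individual steps are familiar. Rounding to a shifted grid is a standard device, and \eqref{E:split} is the usual chain rule argument behind Han's inequality \cite{Han}. The fact in Step 3, that a variable of finite entropy carries little entropy on a rare event, is \cite[Lemma 2.4]{CFFT}, which we have reproved.

\section{Hyperbolic Geometry and Hitting Measures} \label{S:hyperbolic}

\subsection{Hyperbolic spaces}
Let $(X,d)$ be a geodesic metric space with a base point $o$, and let
$$(x,y)_z:=\tfrac12\big(d(z,x)+d(z,y)-d(x,y)\big)$$
be the Gromov product. We assume that $X$ is \emph{hyperbolic}, meaning that for some $\delta\geq0$ and all $x,y,u,z\in X$,
\begin{equation} \label{E:hyp}
(x,y)_z\geq\min\{(x,u)_z,(u,y)_z\}-\delta .
\end{equation}
We do not assume that $X$ is proper. Let $\partial X$ be its hyperbolic boundary and $\overline X:=X\cup\partial X$. For $x,y\in\overline X$ and $z\in X$, we define $(x,y)_z$ as the upper limit of $(x',y')_z$ when $x',y'\in X$ tend to $x,y$. This extension is invariant under isometries and upper semicontinuous in $(x,y)$. It is infinite exactly when $x=y\in\partial X$, and after enlarging $\delta$ it satisfies \eqref{E:hyp} for all $x,y,u\in\overline X$; see \cite[Section 5]{Va}.

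For $\eta\in\partial X$, one may think of $(z,\eta)_x$ as the distance from $x$ to a ray from $z$ to $\eta$. We need two elementary inequalities.

\begin{lem} \label{L:geometry}
For all $x,y,z\in X$ and $\eta\in\overline X$,
\begin{align}
(x,y)_z &\leq (x,\eta)_z+(z,\eta)_y, \label{E:triangle}\\
d(x,y) &\leq |d(z,x)-d(z,y)|+2\max\{(z,\eta)_x,(z,\eta)_y\}+2\delta. \label{E:ray}
\end{align}
\end{lem}

\begin{proof}
By passing to the limit, we may assume that $\eta\in X$. Expanding the products turns \eqref{E:triangle} into $d(x,\eta)\leq d(x,y)+d(y,\eta)$. Next, $(x,\eta)_z=d(z,x)-(z,\eta)_x$, and likewise for $y$. So \eqref{E:hyp} gives
$$(x,y)_z\geq\min\{d(z,x),d(z,y)\}-\max\{(z,\eta)_x,(z,\eta)_y\}-\delta .$$
Substituting this in $d(x,y)=d(z,x)+d(z,y)-2(x,y)_z$ yields \eqref{E:ray}.
\end{proof}

\subsection{The hitting measure}
From now on, $G$ acts on $X$ by isometries, and the action is \emph{non-elementary}: there are two loxodromic elements with no common fixed point in $\partial X$. This holds for a non-elementary hyperbolic group acting on its Cayley graph. We write $|g|:=d(o,go)$.

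The following result needs no assumption on moments or entropy. For hyperbolic groups, see also \cite[Theorem 2.4 and Section 7]{Ka}.

\begin{thm}[{\cite[Theorem 1.1]{MT}}] \label{T:convergence}
Almost surely, $w_no$ converges to a point $\xi\in\partial X$. The law $\nu$ of $\xi$, called the hitting measure, has no atoms.\footnote{In \cite{MT} the space is separable, which is no restriction when $G$ is countable. By repeatedly adding orbits of points on geodesics, one finds a countable invariant set $W\ni o$ in which any two points $x,y$ are joined by $\lceil d(x,y)\rceil$ steps of length at most $1$. Joining the points of $W$ at distance at most $1$ gives a countable hyperbolic graph, with a non-elementary action of $G$, whose boundary embeds in $\partial X$. One applies \cite{MT} to this graph.}
\end{thm}

Note that $\xi_n:=w_n^{-1}\xi=\lim_m g_{n+1}\cdots g_m\,o$ has law $\nu$ and is independent of $w_n$. Define
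$$\varepsilon(R):=\sup_{x\in\overline X}\ \nu\{\eta:(x,\eta)_o>R\}.$$
The next lemma is a standard consequence of the absence of atoms; compare \cite[Section 5]{MT}.

\begin{lem} \label{L:tight}
We have $\varepsilon(R)\to0$ as $R\to\infty$. Moreover, for all $n\geq0$, $R\geq 0$ and $x\in X$,
\begin{align}
\P\big((o,\xi)_{w_no}>R\big) &\leq\varepsilon(R), \label{E:close}\\
\P\big((x,w_no)_o>2R\big) &\leq2\varepsilon(R). \label{E:cancel}
\end{align}
\end{lem}

\begin{proof}
If $(x,\eta)_o$ and $(x,\eta')_o$ both exceed $R$, then $(\eta,\eta')_o>R-\delta$ by \eqref{E:hyp}. Hence
$$\varepsilon(R)^2\leq(\nu\otimes\nu)\{(\eta,\eta'):(\eta,\eta')_o>R-\delta\}.$$
As $R\to\infty$, these sets decrease to the diagonal, which is null because $\nu$ has no atoms.

Inequality \eqref{E:close} holds because $(o,\xi)_{w_no}=(w_n^{-1}o,\xi_n)_o$, where $\xi_n$ has law $\nu$ and is independent of $w_n$. Finally, \eqref{E:triangle} gives $(x,w_no)_o\leq(x,\xi)_o+(o,\xi)_{w_no}$, and \eqref{E:cancel} follows.
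\end{proof}

\section{The Entropy of the Distance} \label{S:argument}

\begin{prop} \label{P:distance}
For any non-elementary action of $G$ on a geodesic hyperbolic space, and any generating measure $\mu$ of finite entropy,
$$H\big(\lfloor|w_n|\rfloor\big)=o(n).$$
\end{prop}

\begin{proof}
Fix $1\leq k\leq n$ and let $b:=g_{k+1}\cdots g_n$. Set
$$F_n:=\lfloor|w_n|\rfloor,\qquad F_{n,k}:=\big\lfloor|w_{k-1}|+|b|\big\rfloor ,$$
so that $F_{n,k}$ does not involve $g_k$. By the definition of the Gromov product,
$$|w_n|=d(w_k^{-1}o,bo)=|w_k|+|b|-2(w_k^{-1}o,bo)_o .$$
Since $|w_k|$ and $|w_{k-1}|$ differ by at most $|g_k|$, we get
$$|F_n-F_{n,k}|\leq1+|g_k|+2(w_k^{-1}o,bo)_o .$$
Now $b$ is independent of $w_k$ and has the law of $w_{n-k}$, so \eqref{E:cancel} gives
$$\P\big(|F_n-F_{n,k}|>1+5R\big)\leq\mu\{g:|g|>R\}+2\varepsilon(R).$$
This bound does not depend on $n$ or $k$, and tends to $0$ as $R\to\infty$. Thus Lemma \ref{L:influence} applies.
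\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $X$ be the Cayley graph of $G$ for a finite generating set, and let $o$ be the identity. Choose $R$ with $\varepsilon(R)\leq1/2$. We apply Corollary \ref{C:criterion} to $(\partial G,\nu)$, with
$$r(g):=|g|,\qquad \Sigma(\eta):=\{g\in G:(o,\eta)_{go}\leq R\}.$$
Condition (a) is Proposition \ref{P:distance}. By \eqref{E:ray} with $z=o$, two elements of $\Sigma(\eta)$ of equal length are at distance at most $2R+2\delta$. So (b) holds, with $M$ the number of group elements in a ball of that radius. Finally, $\P(w_n\in\Sigma(\xi))\geq1/2$ by \eqref{E:close}, which gives (c).
\end{proof}

\section{Actions with WPD Elements} \label{S:WPD}

For a general action, a ball in $X$ may contain $go$ for infinitely many $g\in G$. This is the only point at which the previous proof fails, and we repair it by shrinking the sets $\Sigma(\eta)$. For $x,y\in X$ and $K\geq0$, let $\Stab_K(x,y)$ be the set of elements of $G$ that move both $x$ and $y$ by at most $K$.

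\begin{defin}[\cite{BF}] \label{D:WPD}
A loxodromic element $f\in G$ is \emph{WPD} if, for all $x\in X$ and $K\geq0$, the set $\Stab_K(x,f^Px)$ is finite for some $P\geq1$.
\end{defin}

We will ask that two points $go$ and $gso$, rather than one, lie along the ray towards $\eta$, where $s$ is a suitable power of a WPD element. This way of using weak properness comes from \cite{MT,MT-WPD}, and also appears in \cite[Section 5]{CFFT}.

\begin{proof}[Proof of Theorem \ref{T:WPD}]
The reflected walk $\check w_n:=g_1^{-1}\cdots g_n^{-1}$ is also driven by a generating measure. So $\check w_no$ converges almost surely to some $\check\xi\in\partial X$. By Lemma \ref{L:tight}, applied to both walks, we can fix $R>0$ such that
\begin{equation} \label{E:half}
\P\big((x,\xi)_o<R\big)\geq\tfrac12 \quad\text{and}\quad \P\big((x,\check\xi)_o<R\big)\geq\tfrac12 \qquad\text{for all }x\in\overline X .
\end{equation}
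Let $C:=2R+2\delta+1$. Since there is a WPD element, there exists $s\in G$ such that $M:=\#\Stab_{4C}(o,so)$ is finite. We apply Corollary \ref{C:criterion} to $(\partial X,\nu)$, with
$$r(g):=\lfloor|g|\rfloor,\qquad \Sigma(\eta):=\{g\in G:(o,\eta)_{go}\leq R\ \text{ and }\ (go,\eta)_{gso}\leq R\}.$$
Condition (a) is again Proposition \ref{P:distance}.

To check (b), let $g,g'\in\Sigma(\eta)$ with $r(g)=r(g')$. By \eqref{E:ray} with $z=o$, we have $d(go,g'o)\leq C$. Since $d(go,gso)=d(g'o,g'so)$, it follows that
$$|d(go,gso)-d(go,g'so)|\leq C,\qquad (go,\eta)_{g'so}\leq(g'o,\eta)_{g'so}+C\leq R+C.$$
Using \eqref{E:ray} once more, now with $z=go$, we obtain
$$d(gso,g'so)\leq C+2(R+C)+2\delta\leq4C.$$
Hence $g^{-1}g'\in\Stab_{4C}(o,so)$. For a given $g$, this leaves at most $M$ choices for $g'$.

To check (c), let $Q:=\{\eta\in\partial X:(o,\eta)_{so}\leq R\}$, and choose $m$ with $\P(w_m=s)>0$. On the event $w_m=s$ we have $(o,\xi)_{so}=(s^{-1}o,\xi_m)_o$. Since $\xi_m$ is independent of $w_m$, \eqref{E:half} gives
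$$\nu(Q)\geq\tfrac12\,\P(w_m=s)>0 .$$
Translating by $w_n^{-1}$, we see that $w_n\in\Sigma(\xi)$ if and only if $(w_n^{-1}o,\xi_n)_o\leq R$ and $\xi_n\in Q$. As $w_n^{-1}$ is independent of $\xi_n$ and has the law of $\check w_n$,
$$\P(w_n\in\Sigma(\xi))=\int_Q\P\big((\check w_no,\eta)_o\leq R\big)\,d\nu(\eta).$$
Fix $\eta$. By \eqref{E:half}, we have $(\check\xi,\eta)_o<R$ with probability at least $1/2$. On this event, upper semicontinuity gives $(\check w_no,\eta)_o\leq R$ for all large $n$. So the lower limit of the integrand is at least $1/2$, and Fatou's lemma yields
$$\liminf_{n\to\infty}\P(w_n\in\Sigma(\xi))\geq\tfrac12\,\nu(Q)>0 .$$
This is (c), and the theorem follows.
\end{proof}

\end{document}
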